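# The classification of pure oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oriented matroid is *pure* if all its inclusion-maximal separated set-systems have the same size. We determine all pure oriented matroids and prove the conjecture of Galashin and Postnikov that purity is decided by six-element minors. Every pure oriented matroid is a positroid up to reorientation and relabelling. In each rank at least four there is exactly one 3-connected example, an oriented whirl. We also prove the Galashin–Postnikov conjecture on the purity of mutation-closed domains.

## 1. Introduction

Let $M$ be an oriented matroid on a finite set $E$. We identify subsets of $E$ with sign vectors in $\{+,-\}^E$, and write $X\le Y$ if $X_e\in\{0,Y_e\}$ for all $e$. Two sets $S,T$ are **separated** if no signed circuit $C$ satisfies $C\le S$ and $-C\le T$. A collection is separated if its members are pairwise separated. We call $M$ **pure** if all inclusion-maximal separated collections have the same size.

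Isomorphisms may relabel and reorient elements. We call $M$ **positive** if it is isomorphic to the oriented matroid of a full-rank real matrix whose maximal minors are all nonnegative.

### Previous results

Leclerc and Zelevinsky [LZ] proved purity for strong separation, which is separation in the alternating oriented matroid of rank 2. They conjectured purity for weak separation, and this was proved in [DKK1] and [OPS]. Galashin [G] proved it for chord separation, the alternating case of rank 3. Karpman [K] and Danilov, Karzanov and Koshevoy [DKK2] proved symmetric versions. For the higher analogues of these relations purity fails [GP, DKK2]. This raises the question of exactly when purity holds.

Galashin and Postnikov [GP] introduced the general definition above and answered the question in three classes:

- In rank 3, the pure oriented matroids are the positive ones.
- A graph is pure if and only if it is outerplanar.
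- A uniform oriented matroid is pure if and only if it has rank at most 2, has corank at most 1, or is positive of rank 3.

They conjectured a general characterization by forbidden minors, namely the equivalence of (a), (b) and (c) in Theorem A, and proved it in these classes. To my knowledge these are the best previous results.

### New results

For $k\ge2$ let $s_1,\dots,s_k$ be a basis of $\mathbb R^k$. For all integers $i$ put
$$s_{i+k}=-s_i,\qquad r_i=s_{i+1}-s_i .$$
Let $W_k$ be the oriented matroid of the **spokes** $s_1,\dots,s_k$ and the **rim** $r_1,\dots,r_k$. Its underlying matroid is the whirl of rank $k$.

A **tree sum** is formed as follows. Place oriented matroids at the vertices of a tree. Their ground sets are disjoint, except that adjacent ones share exactly one element, called a **port**. Then take the 2-sum along every port (see Section 3). A **block** is one of the following, up to isomorphism:

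1. a triangle $U_{2,3}$, with any ports;
2. $U_{1,3}$, with at most two ports;
3. a line $U_{2,n}$, $n\ge4$, with at most one port;
4. $W_k$, $k\ge2$, with all ports on the rim.

A rank-preserving **weak map** $M\rightsquigarrow M'$ means that $M$ and $M'$ have the same ground set and rank, and have chirotopes satisfying $\chi_{M'}\le\chi_M$. An **obstruction** is a six-element oriented matroid with such a map onto an orientation of $M(K_4)$ or $M(K_{2,3})$.

**Theorem A.** *For every oriented matroid $M$ the following are equivalent.*

- (a) *$M$ is pure.*
- (b) *Every six-element minor of $M$ is pure.*
- (c) *No minor of $M$ is an obstruction.*
- (d) *Every connected component of the simplification of $M$ is a single element, a positive oriented matroid of rank 3, or a tree sum of blocks.*

**Corollary B.**

1. *Every pure oriented matroid is positive. In particular, it is realizable.*
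2. *Rank-preserving weak images of pure oriented matroids are pure.*
3. *For $k\ge4$, the only 3-connected pure oriented matroid of rank $k$ is $W_k$.*

A **mutation** of $S$ reverses its signs on the support of a circuit $C\le S$. A domain $\mathcal D\subseteq\{+,-\}^E$ is **mutation-closed** if it is closed under mutations. For example, the $m$-element sets form such a domain for chord separation, and on this domain chord separation is weak separation.

**Theorem C.** *Let $M$ be any oriented matroid and $\mathcal D$ a mutation-closed domain. All separated collections of maximum size have the same number of members in $\mathcal D$. Consequently, if $M$ is pure, all inclusion-maximal separated subcollections of $\mathcal D$ have the same size.*

The last assertion is Conjecture 2.12 of [GP], proved there for graphical and for flip-connected oriented matroids.

The rank 3 theorem of [GP] is an input to our proof. The new steps are a gluing theorem (Section 3), the purity of whirls (Section 4), a structure theorem (Sections 5 and 6), and an involution proving Theorem C (Section 7). Standard facts on matroids and oriented matroids can be found in [O] and [BLSWZ].

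## 2. Liftings

Circuits are signed unless the context is an unoriented matroid. We write $\underline C$ for the support of $C$. The nullity of $X\subseteq E$ is $|X|-\operatorname{rank}X$.

A **signature** is a set $\sigma$ of circuits containing exactly one of each pair $\pm C$. We call it a **lifting** if there is an oriented matroid $\widehat M$ on $E\sqcup\{g\}$ with $\widehat M/g=M$ whose circuits positive at $g$ are exactly the $(C,+)$ with $C\in\sigma$. These are the one-element liftings in general position. Put
$$\mathcal V(\sigma)=\{S:\text{ every circuit }C\le S\text{ belongs to }\sigma\}.$$
For realizable $M$, these collections are the vertex sets of fine zonotopal tilings.

Suppose that $X$ is a union of circuits and has nullity 2. Then $M|X$ is realizable, and the linear dependencies of a realization form a plane $L_X$. Each $e\in X$ is a nonzero linear form on $L_X$. The circuits in $X$ are the sign vectors of the rays on which one of these forms vanishes.

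A **null triple** consists of three circuits with distinct supports such that their union $X$ has nullity 2, and every element of $X$ is positive in one of them and negative in another. Equivalently, the three circuits are represented by vectors of $L_X$ with sum zero. Every element of $X$ lies in at least two of the three supports, and any two of the supports meet.

We use three known results.

**(F1)** (Las Vergnas; the dual of [BLSWZ, Theorem 7.1.8].) A signature is a lifting if and only if, for every $X$ as above, its circuits in $X$ lie in an open half-plane of $L_X$. Equivalently, it contains no null triple.

**(F2)** [GP] A separated collection has at most $i(M)$ members, where $i(M)$ is the number of independent sets. Equality holds exactly for the collections $\mathcal V(\sigma)$ with $\sigma$ a lifting.

**(F3)** [GP] For a simple oriented matroid of rank 3, the following are equivalent: it is pure; it is positive; no restriction of it is an obstruction of type $K_4$.

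By (F2), *$M$ is pure if and only if every separated collection lies in $\mathcal V(\sigma)$ for some lifting $\sigma$.* In particular, oriented matroids of corank at most 1 are pure. So are direct sums of pure oriented matroids, since a null triple lies in one summand.

The next two lemmas are essentially in [GP]. We include proofs.

**Lemma 1.**

(i) *For a lifting $\sigma$ and $X\subseteq E$, restriction maps $\mathcal V(\sigma)$ onto $\mathcal V(\sigma|X)$. In particular, every $C\in\sigma$ satisfies $C\le S$ for some $S\in\mathcal V(\sigma)$.*

(ii) *Minors of pure oriented matroids are pure.*

*Proof.* It suffices to remove one element $e$. Let $\mathcal A$ be the set of restrictions of members of $\mathcal V(\sigma)$ to $E-e$. Let $\mathcal B$ consist of those $R$ for which both $(R,+)$ and $(R,-)$ lie in $\mathcal V(\sigma)$. Then $\mathcal A\subseteq\mathcal V(\sigma|E-e)$ and $|\mathcal A|+|\mathcal B|=i(M)$.

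If $e$ is a loop, then $\mathcal B$ is empty and $i(M)=i(M\backslash e)$. Otherwise $\mathcal B$ is separated in $M/e$ and $i(M)=i(M\backslash e)+i(M/e)$, so both $\mathcal A$ and $\mathcal B$ have maximum size. This proves (i). For its last assertion take $X=\underline C$.

If $\mathcal S$ is separated in $M\backslash e$, then $\mathcal S\times\{+\}$ is separated in $M$. If $e$ is not a loop and $\mathcal S$ is separated in $M/e$, then $\mathcal S\times\{+,-\}$ is separated in $M$. When $M$ is pure, extend these collections to some $\mathcal V(\sigma)$. Then $\mathcal S\subseteq\mathcal A$ or $\mathcal S\subseteq\mathcal B$, respectively. ∎

**Lemma 2.** *If $e,f$ are parallel and $N=M\backslash f$ is pure, then $M$ is pure.*

*Proof.* Reorient so that there is a circuit $Z$ on $\{e,f\}$ with $Z_e=+$ and $Z_f=-$. Let $\mathcal S$ be an inclusion-maximal separated collection. Write its members as $(R,s,t)$, where $s,t$ are the signs at $e,f$. By symmetry we may assume that $(s,t)=(-,+)$ does not occur. Choose liftings $\alpha,\beta$ of $N$ such that $(R,s)\in\mathcal V(\alpha)$ and $(R,t)\in\mathcal V(\beta)$ for all members. We claim that
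$$(R',-)\in\mathcal V(\alpha)\ \Longrightarrow\ (R',-)\in\mathcal V(\beta).\tag{1}$$

Suppose a circuit shows that $(R',-,-)$ is not separated from some $(R,s,t)\in\mathcal S$. It is not $\pm Z$. If it uses $f$, then $t=+$, hence $s=+$, and we can replace $f$ by $e$. This contradicts the separation of $(R',-)$ and $(R,s)$ in $N$. So $(R',-,-)\in\mathcal S$ by maximality, which proves (1).

Define a signature $\sigma$ of $M$ as follows. It contains $Z$. It follows $\alpha$ on circuits that use $e$ but not $f$. It follows $\beta$ on circuits that avoid $e$, with $f$ playing the role of $e$. Then $\mathcal S\subseteq\mathcal V(\sigma)$.

Suppose $\sigma$ contains a null triple, with union $X$. Since $\beta$ is a lifting, $e\in X$.

If $f\in X$, the triple consists of $Z$, a circuit $C$ of $N$ with $C_e=-$, and the copy of $-C$ that uses $f$. Thus $C\in\alpha$ and $-C\in\beta$. This contradicts Lemma 1(i) and (1).

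If $f\notin X$, then since $\alpha$ is a lifting, the triple consists of $C,C'\in\alpha$ and $D\in\beta$ with $C_e=-$, $C'_e=+$, $D_e=0$ and $-D\in\alpha$. In $L_X$, take the sector adjacent to the ray of $-D$ on the side of $C$. Both its boundary rays lie in the half-plane of $\alpha$. Its sign vector $(-D)\circ C$ therefore belongs to $\mathcal V(\alpha|X)$, and it is negative at $e$. Lemma 1(i) and (1) give $-D\in\beta$, a contradiction. ∎

## 3. The gluing theorem

Let $M_1,M_2$ have ground sets $E_1\sqcup\{p\}$ and $E_2\sqcup\{p\}$, where $E_1\cap E_2=\emptyset$ and $p$ is neither a loop nor a coloop in either. Put
$$\mathcal A_i=\{A:(A,+)\text{ is a circuit of }M_i\},$$
where the last coordinate is $p$. The **2-sum** $M_1\oplus_2M_2$ is the oriented matroid on $E_1\cup E_2$ whose circuits are those of $M_1\backslash p$, those of $M_2\backslash p$, and the **crossing** circuits $\pm(A,B)$ with $A\in\mathcal A_1$, $B\in\mathcal A_2$. The sign convention at $p$ is immaterial, because changing it only reorients $E_2$.

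For a set $P$ of elements of $N$, let $N^P$ be obtained by **doubling** each $p\in P$ in series. Its circuits are those of $N$ with each coordinate $p\in P$ written twice. We abbreviate $N^{\{p\}}$ to $N^p$. Doubling is a 2-sum with a triangle. It preserves null triples, so $N$ and $N^P$ have the same liftings. Their separated collections are different.

**Theorem 3.** *If $M_1^{p}$ and $M_2^{p}$ are pure, then $M=M_1\oplus_2M_2$ is pure.*

*Proof.* Let $\mathcal S$ be separated in $M$. By Lemma 1, $M_i\backslash p$ is pure. Choose a lifting $\tau_i$ of it such that $S|E_i\in\mathcal V(\tau_i)$ for all $S\in\mathcal S$.

For $A,A'\in\mathcal A_i$, write $A\to A'$ if $(A,+)$, $-(A',+)$ and some $D\in\tau_i$ form a null triple. Let $\preceq$ be the reflexive and transitive closure of $\to$. By (F1), a lifting of $M_i$ that contains $\tau_i$ and $(A,+)$ also contains $(A',+)$ whenever $A\preceq A'$.

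**Claim.** *Suppose $R,R'\in\mathcal V(\tau_i)$, $A\preceq A'$, $A\le R$ and $-A'\le R'$. Then some $A''\in\mathcal A_i$ satisfies both $A''\le R$ and $-A''\le R'$.*

If not, the collection
$$\{(T,+,-):T\in\mathcal V(\tau_i)\}\ \cup\ \{(R,+,+),\,(R',-,-)\}$$
is separated in $M_i^p$. By purity it lies in $\mathcal V(\rho)$ for a lifting $\rho$, which we regard as a lifting of $M_i$. Lemma 1(i) gives $\tau_i\subseteq\rho$. Also $\rho$ contains $(A,+)$ and $-(A',+)$. This contradicts $A\preceq A'$ and proves the claim.

Give $\mathcal A_1\times\mathcal A_2$ the product preorder. Let $F$ be the up-set generated by the pairs $(A,B)$ that satisfy $(A,B)\le S$ for some $S\in\mathcal S$. Define the signature
$$\sigma=\tau_1\cup\tau_2\cup F\cup\{-(A,B):(A,B)\in(\mathcal A_1\times\mathcal A_2)\setminus F\}.$$

*We have $\mathcal S\subseteq\mathcal V(\sigma)$.* The only possible failure is that $-(A',B')\le T$ for some $T\in\mathcal S$ and $(A',B')\in F$. Choose $(A,B)\preceq(A',B')$ and $S\in\mathcal S$ with $(A,B)\le S$. Applying the claim on both sides gives a crossing circuit $(A'',B'')\le S$ with $-(A'',B'')\le T$. This is impossible, since $S$ and $T$ are separated.

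*The signature $\sigma$ is a lifting.* Suppose it contains a null triple with union $X$, and put $X_i=X\cap E_i$. Both $X_i$ are nonempty, since the $\tau_i$ are liftings. The three supports meet pairwise, so one of the circuits is crossing. Hence $X_i$ spans $p$ in $M_i$, and
$$\operatorname{rank}X=\operatorname{rank}X_1+\operatorname{rank}X_2-1.$$
The nullities of $X_1\cup p$ and $X_2\cup p$ are therefore positive and add up to 3. Say they are 2 and 1, respectively.

Then $X_2$ is the support of a unique $B\in\mathcal A_2$. Replacing $\pm B$ by the sign $\pm$ at $p$ identifies the circuits and null triples of $M|X$ with those of $M_1|(X_1\cup p)$.

In the plane $L_{X_1\cup p}$, the dependencies with $p$-coordinate 1 form an affine line. Its direction $d$ represents a circuit avoiding $p$. Choose the sign of $d$ so that this circuit is in $\tau_1$. The members of $\mathcal A_1$ supported in $X_1$ are points of this line, and $A\to A'$ whenever $A'$ comes after $A$ in direction $d$. Thus the points $A$ with $(A,B)\in F$ form a final segment.

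Choose a linear form on the plane that is positive on $d$ and on this final segment, and negative on the remaining points. It is positive on every circuit of $\sigma$ in $X$. This contradicts the existence of the null triple. ∎

We also need the fact that unoriented 2-sum decompositions can be oriented.

**Lemma 4.** *If $M$ is connected and its underlying matroid is a 2-sum of $N_1$ and $N_2$, then $M=M_1\oplus_2M_2$ for some orientations $M_i$ of $N_i$.*

*Proof.* Fix a crossing circuit. Delete the elements of $E_2$ outside it, contract all but one of the remaining elements of $E_2$, and call the last one $p$. This gives an orientation $M_1$ of $N_1$. Define $M_2$ symmetrically.

For $A\in\mathcal A_1$, the set $\underline A$ lies in a series class of $M|(\underline A\cup E_2)$. By orthogonality, every circuit of this restriction that meets $\underline A$ agrees there with $A$ or $-A$. The same holds on the other side. So the crossing circuits of $M$ have the form $\pm(A,\varepsilon(A,B)B)$ for some signs $\varepsilon(A,B)$. It suffices to show that $\varepsilon$ is constant.

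Suppose $\underline A\cup\underline{A'}\cup p$ has nullity 2. Eliminate $p$ between $(A,+)$ and $-(A',+)$. The result $D$ is, up to sign, the only circuit in $\underline A\cup\underline{A'}$. It agrees with $A$ on $\underline A\setminus\underline{A'}$ and with $-A'$ on $\underline{A'}\setminus\underline A$, and both sets are nonempty.

Put $\varepsilon=\varepsilon(A,B)$ and $\varepsilon'=\varepsilon(A',B)$. In $M$, eliminate an element of $\underline B$ between $(A,\varepsilon B)$ and $-\varepsilon\varepsilon'(A',\varepsilon'B)$. The result is supported in $\underline A\cup\underline{A'}$, so it is $\pm D$. Comparing signs gives $\varepsilon=\varepsilon'$.

Any two members of $\mathcal A_1$ are joined by a chain of such pairs: take the fundamental circuits of $p$ along a sequence of basis exchanges in $N_1\backslash p$. So $\varepsilon$ does not depend on $A$. By symmetry it does not depend on $B$. ∎

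A connected matroid that is not 3-connected is a 2-sum of two smaller connected matroids, each with at least three elements [O, §8.3]. By Lemma 4, every connected oriented matroid with at least three elements is therefore a tree sum of 3-connected ones, each with at least three elements. Here $U_{1,3}$ and $U_{2,3}$ count as 3-connected.

**Proposition 5.** *Let $M$ be a tree sum of connected oriented matroids $N_v$, each with at least three elements. Let $P_v$ be the set of ports of $N_v$.*

(i) *If every $N_v^{P_v}$ is pure, then $M$ is pure.*

(ii) *If $M$ is simple, then every $N_v^{P_v}$ is isomorphic to a minor of $M$.*

*Proof.* (i) We prove a stronger statement. Allow $P_v$ to contain extra elements that are not used for gluing. Then the tree sum with these extra elements doubled is pure. For one vertex this is the hypothesis. Otherwise cut the tree at a port $p$, regard $p$ as an extra element on both sides, and apply induction and Theorem 3.

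(ii) The branch attached at $p\in P_v$ is connected and has at least two elements besides $p$. They are not all parallel to $p$, because $M$ is simple. So the branch has a circuit through $p$ of size at least 3. Delete the rest of the branch and contract this circuit to a triangle through $p$. Doing so at every port gives $N_v^{P_v}$. ∎

## 4. Whirls are pure

For integers $a<b\le a+k$, let $c(a,b)$ be the dependency
$$s_a+r_a+\dots+r_{b-1}-s_b=0$$
of $W_k$, and let $C(a,b)$ be its sign vector. For $a<b<d\le a+k$ we have $c(a,d)=c(a,b)+c(b,d)$. Also $c(a+k,b+k)=-c(a,b)$.

The $C(a,b)$ are exactly the circuits of $W_k$. To see this, note that a dependency is determined by its rim coefficients $x_i$, extended by $x_{i+k}=-x_i$. The coefficient of $s_i$ is then $x_i-x_{i-1}$. This shows that each $c(a,b)$ has minimal support. Conversely, let $a,\dots,b-1$ be a maximal run of indices on which a nonzero $x$ attains its maximum. Then $b-a\le k$, and $C(a,b)$ conforms to that dependency.

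Call a set $F$ of circuits **splitting** if
$$C(a,d)\in F\ \text{ and }\ a<b<d\quad\Longrightarrow\quad C(a,b)\in F\ \text{ or }\ C(b,d)\in F.$$
Shifting the indices by $k$ gives the same implication with all three circuits negated.

**Lemma 6.** *Every splitting signature $\sigma$ of $W_k$ is a lifting.*

*Proof.* Let $X$ be a union of circuits, of nullity 2. The spokes in $X$ cut the cyclically ordered rim into arcs. The dependencies $c(a,b)$ of the arcs wholly contained in $X$ form a basis of $L_X$. So there are exactly two such arcs. Let $u,v$ be their dependencies, with signs chosen so that both represent circuits of $\sigma$.

If the arcs share no end spoke, the only circuits in $X$ are $\pm u$ and $\pm v$.

If they share exactly one, the circuits are $\pm C(a,b)$, $\pm C(b,d)$ and $\pm C(a,d)$. The splitting condition excludes both null triples.

If they share two, the circuits are $\pm u$, $\pm v$ and $\pm u\pm v$, and each of the last four splits into its two summands. Hence $\sigma$ contains $u$, $v$, $u+v$ and one of $\pm(u-v)$. These lie in an open half-plane.

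In all cases (F1) applies. ∎

**Theorem 7.** *For every $k\ge2$, $W_k$ is pure. It remains pure when any set of rim elements is doubled.*

The argument is modelled on the familiar one for joins of inversion sets in the weak order.

*Proof.* Let $\mathcal S$ be separated, and let $F$ be the set of circuits that conform to some member of $\mathcal S$. Then $F\cap-F=\emptyset$. The set $F$ is also splitting: if $C(a,d)\le S$, then $C(a,b)\le S$ or $C(b,d)\le S$, according to the sign of $S$ at the spoke $s_b$.

Enlarge $F$ to a maximal set with these two properties. By Lemma 6 it suffices to show that $F$ is now a signature.

Suppose that neither of $\pm C(a,d)$ lies in $F$, and take $d-a$ minimal. Neither circuit can be added to $F$, and all shorter circuits are decided. So there are $b,b'$ strictly between $a$ and $d$ with
$$-C(a,b),\ -C(b,d)\in F,\qquad C(a,b'),\ C(b',d)\in F.$$
Clearly $b\ne b'$. Shifting all indices by $k$ exchanges the roles of $b$ and $b'$, so we may assume $b<b'$. Splitting $C(a,b')$ at $b$ gives $C(b,b')\in F$. Splitting $-C(b,d)$ at $b'$ gives $-C(b,b')\in F$. This is a contradiction.

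Finally, $W_k$ with its whole rim doubled is $W_{2k}$ with alternate spokes deleted. The second assertion follows from Lemma 1(ii). ∎

**Lemma 8.** *All blocks are positive, and 2-sums of positive oriented matroids are positive.*

*Proof.* In a matrix with $r$ rows, two operations preserve nonnegativity of the maximal minors. One is adding a column to an adjacent column. The other is moving the first column to the end and multiplying it by $(-1)^{r-1}$.

Take $v_i=(-1)^is_i$, $1\le i\le k$, as the coordinate basis. Starting from $(v_1,0,v_2,0,\dots,v_k,0)$, these operations produce
$$(v_1,\ v_1+v_2,\ v_2,\ \dots,\ v_k,\ v_k+(-1)^{k-1}v_1).$$
This is a reorientation of $W_k$. The other blocks have rank at most 2 and are clearly positive.

For a 2-sum, use cyclic shifts and row operations to arrange two things. In the first matrix, $p$ is the last column and equals the last unit vector. In the second, $p$ is the first column and equals the first unit vector. Remove these two columns, and place the matrices diagonally so that they share one row. The result realizes the 2-sum up to reorientation. Each of its maximal minors is zero or a product of maximal minors of the original matrices. ∎

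**Proof of (d)⇒(a) in Theorem A.** Every block is pure after its ports are doubled:

- A triangle becomes a single circuit, which has corank 1.
- $U_{1,3}$ with two elements doubled and $U_{2,n}$ with one element doubled are simple of rank 3. They are positive by Lemma 8, hence pure by (F3). Doubling fewer elements gives minors of these.
- Whirls are covered by Theorem 7.

By Proposition 5(i), tree sums of blocks are pure. Single elements are pure, and the rank 3 components in (d) are pure by (F3). Direct sums preserve purity, as does adding loops or, by Lemma 2, parallel elements. ∎

## 5. The obstructions

The dual of $M(K_{2,3})$ has rank 2 and consists of three parallel pairs. Rank-preserving weak maps commute with duality. So $M$ is an obstruction of type $K_{2,3}$ exactly when, after reorientation, $M^*$ is realized by three pairs $Q_1,Q_2,Q_3$ of plane vectors with $\det(u,v)>0$ for all $u\in Q_i$, $v\in Q_j$, $i<j$.

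Equivalently, the six elements of $M^*$ are points of the projective line that form the endpoints of three disjoint closed arcs. An arc may be a single, repeated point.

**Lemma 9.** *No obstruction is pure.*

*Proof.* Obstructions of type $K_4$ are simple of rank 3, so (F3) applies.

For type $K_{2,3}$, the three arcs correspond to pairs of closed cones $\pm\Gamma_1,\pm\Gamma_2,\pm\Gamma_3$ in $L_E$. Each $\Gamma_i$ is a sector or a ray, and the six cones meet pairwise only at the origin.

Each $\Gamma_i$ is the set of dependencies conforming to some $S_i\in\{+,-\}^E$. For a sector, take the sign vector of its interior. For a ray, take its sign vector and fill in the two zeros so that the two resulting inequalities are opposite.

Choose a boundary ray of each $\Gamma_i$. Negate some of the $\Gamma_i$ so that these three rays positively span the plane. Then $S_1,S_2,S_3$ are pairwise separated, but the circuits conforming to them include a null triple. So they lie in no $\mathcal V(\sigma)$. ∎

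Lemmas 1(ii) and 9 prove **(a)⇒(b)⇒(c)** in Theorem A.

The description by arcs shows that the following are obstructions.

- **(O1)** Any six-element $N$ of rank 4 with $N/e=U_{3,5}$, where $e$ is not a coloop. Its dual consists of six points, at least five of them distinct. An example is $U_{3,5}$ with one element doubled.
- **(O2)** Two three-point lines meeting in a point, with that point doubled. The underlying matroid is $M(K_{2,3})$.
- **(O3)** $U_{2,4}$ with two cyclically adjacent elements doubled. Here we use that an oriented $U_{2,4}$ and its dual have the same cyclic adjacencies on the projective line.
- **(O4)** $U_{1,3}$ with all elements doubled. The underlying matroid is again $M(K_{2,3})$.

## 6. The structure theorem

Call an oriented matroid **admissible** if none of its minors is an obstruction.

**Lemma 10.** *Let $N$ be simple and positive of rank 3, and suppose it is not covered by two lines. Then $N$ has a $U_{3,5}$ restriction, or $N\cong W_3$.*

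*Proof.* Take a realization $v_1,\dots,v_n$ with nonnegative maximal minors. With cyclic indices, each form $\det(v_i,v_{i+1},\cdot)$ is nonnegative on all the vectors. Their sum is positive on every $v_j$, since otherwise all the vectors would be coplanar. So $N$ is a configuration of points on the boundary of their convex hull, which is a polygon. Three of the points are collinear only if they lie on one side. Call a point of $N$ *inner* if it is not a vertex of the polygon.

If the polygon has at least five vertices, we are done.

Suppose it is a quadrilateral $abcd$. Since two opposite sides do not cover $N$, two adjacent sides have inner points, say $x\in ab$ and $y\in bc$. Then $\{a,x,y,c,d\}$ is a $U_{3,5}$.

Suppose it is a triangle. Then every side has an inner point. If some side has two, take these two, the opposite vertex, and one inner point from each other side. They form a $U_{3,5}$. Otherwise every side has exactly one inner point, and $N\cong W_3$. ∎

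A 3-connected matroid of rank 3 is simple and is not covered by two lines. By (F3), Lemma 10 therefore applies to every 3-connected admissible oriented matroid of rank 3.

**Lemma 11.** *Let $M$ be admissible of rank 4. If $N=M/e$ is simple of rank 3 and has a $U_{3,5}$ restriction, then $e$ is a coloop of $M$.*

*Proof.* Let $N|X=U_{3,5}$. By (O1), $e$ is a coloop of $M|(X\cup e)$. So $X$ spans a hyperplane $H$ of $M$ that avoids $e$.

Suppose another element $y$ lies outside $H$. Then $\{e,y\}$ is a cocircuit of $M|(X\cup\{e,y\})$. This restriction is therefore isomorphic to $N|(X\cup y)$ with $y$ doubled.

The pairs in $X$ that are collinear with $y$ in $N$ are pairwise disjoint. If there are two such pairs, we obtain (O2). If there is at most one, then $y$ and four suitable points of $X$ form a $U_{3,5}$, and we obtain (O1). So $H$ contains every element except $e$. ∎

The next lemma concerns unoriented matroids.

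**Lemma 12.** *Let $L$ be simple of rank $k\ge3$, and suppose $L\backslash e$ is the whirl of rank $k$. Then $L$ has a simple seven-element minor of rank 3 that has the whirl of rank 3 as a restriction.*

*Proof.* We use induction on $k$. The case $k=3$ is trivial, so let $k\ge4$.

Contracting $r_i$ and deleting $s_i$ turns the whirl into the whirl of rank $k-1$. If $L/r_i\backslash s_i$ is simple for some $i$, we apply induction. Otherwise, for every $i$, the line $\ell_i$ through $e$ and $r_i$ contains a third element $y_i$.

Suppose $\ell_i\ne\ell_j$. These lines meet only in $e$. So for any choice of $y_i$ and $y_j$, the set $\{r_i,y_i,r_j,y_j\}$ is a four-element circuit. For $k\ge4$, the four-element circuits of the whirl are the sets $\{s_a,r_a,r_{a+1},s_{a+2}\}$. Hence $y_i$ is a spoke and $j\equiv i\pm1\pmod k$.

The rim is independent, so each $\ell_i$ differs from some $\ell_j$. It follows that $\ell_i$ contains no rim element except $r_i$. In particular $\ell_1\ne\ell_3$. This gives $3\equiv1\pm1\pmod k$, which is false for $k\ge4$. ∎

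We use two classical results [O, Chapter 12]. The matroid $U_{2,4}$ counts as the whirl of rank 2.

- Every 3-connected matroid with at least four elements has a $U_{2,4}$ or $M(K_4)$ minor.
- *Seymour's Splitter Theorem.* Let $N$ be a 3-connected minor, with at least four elements, of a 3-connected matroid $M$. Suppose that $N$ is neither a wheel nor a whirl, or that $N$ is a largest whirl minor of $M$. Then there are 3-connected matroids $M_0\cong N,M_1,\dots,M_t=M$, each obtained from the next by deleting or contracting one element.

**Theorem 13.** *A 3-connected admissible oriented matroid $M$ of rank at least 4 is isomorphic to some $W_k$.*

*Proof.* **Step 1: $M$ has no $U_{3,5}$ or $U_{2,5}$ minor.**

In a splitter chain starting at $U_{3,5}$, the first member of rank 4 would have a coloop by Lemma 11. So there is no $U_{3,5}$ minor.

A chain starting at $U_{2,5}$ would contain a member of rank 3. This member has no $U_{3,5}$ restriction, so it is $W_3$ by Lemma 10. But every element of $W_3$ lies in a triangle, so $W_3$ has no $U_{2,5}$ minor.

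**Step 2: the underlying matroid is a whirl.**

Since $M(K_4)$ is excluded, $M$ has a whirl minor. Take a largest one, of rank $k$, and suppose it is a proper minor. The Splitter Theorem gives a 3-connected minor of $M$ that is a one-element extension or coextension of this whirl. Whirls are self-dual, so $M$ or $M^*$ has a simple minor $L$ of rank $k$ such that $L\backslash e$ is the whirl.

If $k=2$, then $L=U_{2,5}$, contrary to Step 1.

If $k\ge3$, let $K$ be the seven-element minor of $L$ given by Lemma 12, with its inherited orientation. Obstructions of type $K_4$ are closed under duality, so $K$ contains none. By (F3), $K$ is positive. It contains the whirl of rank 3, so it is not covered by two lines. By Lemma 10 it has a $U_{3,5}$ restriction. Then $M$ has a $U_{3,5}$ or $U_{2,5}$ minor, again contrary to Step 1.

**Step 3: the orientation is that of $W_k$.**

Let $T_i$ be a signed circuit on the triangle $\{s_i,r_i,s_{i+1}\}$. In the following formula the indices are labels modulo $k$:
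$$\eta=\prod_{i=1}^k\bigl(-T_i(s_i)\,T_i(s_{i+1})\bigr).$$
This sign is invariant under reorientation. It is also unchanged by contracting $r_i$ and deleting $s_{i+1}$, as one sees by eliminating $s_{i+1}$ between $\pm T_i$ and $T_{i+1}$. So it equals the corresponding sign of a whirl minor of rank 3. That minor is $W_3$ by Lemma 10, and hence $\eta=-1$.

The oriented matroid $W_k$ also has $\eta=-1$. We can therefore reorient first the spokes and then the rim of $M$ so that all its triangles have the same signs as in $W_k$.

For $d-a\ge2$, eliminate $s_{a+1}$ between $C(a,a+1)$ and $C(a+1,d)$. These circuits have no other opposite signs. The union of their supports, with $s_{a+1}$ removed, is the support of $C(a,d)$. So the result must be $C(a,d)$. By induction on $d-a$, the oriented matroids $M$ and $W_k$ have the same circuits. ∎

**Proof of (c)⇒(d) in Theorem A.** We may assume that $M$ is simple, connected and admissible, with at least three elements. Write it as a tree sum of 3-connected oriented matroids, each with at least three elements. Let $N$ be one of them, and let $P$ be its set of ports. By Proposition 5(ii), $N^P$ is admissible, and hence so is $N$. By Lemma 10 and Theorem 13, one of the following cases occurs.

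- *$N$ is positive of rank 3 and has a $U_{3,5}$ restriction.* For $p\in P$, the oriented matroid $N^p$ would contradict Lemma 11. So $P=\emptyset$ and $M=N$.
- *$N=W_k$ with $k\ge3$.* Each spoke is the common point of two three-point lines. By (O2), $P$ lies in the rim.
- *$N=U_{1,3}$.* By (O4), $|P|\le2$.
- *$N=U_{2,3}$.* This is a block for every $P$.
- *$N=U_{2,n}$ with $n\ge4$.* If $|P|\le1$, this is a block. Otherwise, any two ports cut the projective line into two open arcs. By (O3), each arc contains at most one element. So $n=4$ and $P$ consists of two nonadjacent elements. This is $W_2$ with its rim as the set of ports.

Thus $M$ is positive of rank 3 or is a tree sum of blocks. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** Positivity is preserved by direct sums and by adding loops or parallel elements. So part 1 follows from Theorem A(d) and Lemma 8. Part 3 follows from Theorems A, 7 and 13.

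For part 2, let $M\rightsquigarrow M'$ and suppose that $M'/A\backslash B$ is an obstruction. We may choose $A$ and $B$ so that some basis of $M'$ contains $A$ and avoids $B$. This set is also a basis of $M$. The chirotopes of both minors are then obtained by fixing the arguments in $A$, so
$$M/A\backslash B\ \rightsquigarrow\ M'/A\backslash B$$
is a rank-preserving weak map. Hence $M/A\backslash B$ is an obstruction, and $M$ is not pure. ∎

The last argument also shows that (c) is equivalent to the form used in [GP]: neither $M(K_4)$ nor $M(K_{2,3})$ can be reached from $M$ by a sequence of minors and rank-preserving weak maps.

## 7. Mutation-closed domains

We now prove Theorem C for an arbitrary oriented matroid $M$. Liftings need not be connected by flips [L], so we connect them by larger moves and construct an involution for each move. The involution is an analogue of the bead-threads of [DKK3]. Oriented matroid programming is used in a related way in [BSY].

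We need the duality theorem of oriented matroid programming ([B]; see also [BLSWZ, §10.1]).

**(F4)** Let $e,g$ be distinct elements of an oriented matroid. Call a circuit *feasible* if it is positive at $e$ and nonnegative outside $g$. Call a cocircuit *feasible* if it is positive at $g$ and nonnegative outside $e$. Suppose there is a feasible circuit, and no nonnegative circuit contains $g$ and avoids $e$. Then there are a feasible circuit and a feasible cocircuit whose supports meet only within $\{e,g\}$.

**Proof of Theorem C.** By (F2), the first assertion says that $|\mathcal V(\sigma)\cap\mathcal D|$ does not depend on the lifting $\sigma$. For $e\in E$ put
$$\sigma_e=\{C:C_e=+\}\ \cup\ \{C\in\sigma:C_e=0\}.$$
This is a lifting by (F1), because a null triple that involves $e$ has a member negative at $e$. Applying this operation for all elements in a fixed order produces a lifting that does not depend on $\sigma$. So it suffices to compare $\sigma$ with $\sigma_e$.

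Let $\widehat M$ be an oriented matroid on $E\sqcup\{g\}$ that defines $\sigma$. Let $Y$ be a cocircuit of $\widehat M$ with $Y_g=-$. Orthogonality gives
$$\text{if a circuit }D\text{ of }M\text{ is nowhere opposite to }Y,\text{ then }D\in\sigma.\tag{2}$$

Let $\tau=\sigma|(E-e)$. Let $\Omega$ be the set of all $S$ such that $S|(E-e)\in\mathcal V(\tau)$ and some circuit through $e$ conforms to $S$. The collections $\mathcal V(\sigma)$ and $\mathcal V(\sigma_e)$ agree outside $\Omega$.

For $S\in\Omega$, call a circuit $C\le S$ through $e$ **optimal** if it has a **certificate**. This is a cocircuit $Y$ of $\widehat M$ such that
$$Y_g=-,\qquad Y\le S\ \text{ on }E-e,\qquad Y=0\ \text{ on }\underline C-e.$$

*An optimal circuit exists.* Reorient $\widehat M$ so that $(S,-)$ becomes the all-positive sign vector. The two conditions defining $\Omega$ give the hypotheses of (F4). Let $X$ and $Y$ be the resulting circuit and cocircuit, in the original orientation. The restriction $X|E$ is a vector of $M$ that conforms to $S$ and is nonzero at $e$. So some circuit $C\le X|E$ of $M$ contains $e$, and $Y$ is a certificate for $C$.

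*The optimal circuit is unique.* Suppose $C\ne C'$ have certificates $Y$ and $Y'$. Eliminate $e$ between $C$ and $-C'$ to obtain a circuit $D$. On $\underline Y\cap(E-e)$ the circuit $C$ vanishes, so $-D$ conforms to $S$ there. By (2), $-D\in\sigma$. The same argument with $Y'$ gives $D\in\sigma$, a contradiction.

Write $C(S)$ for the optimal circuit, and let $\iota(S)$ be the mutation of $S$ along $C(S)$. A certificate $Y$ of $C(S)$ still conforms to $\iota(S)$ on $E-e$. By (2), the restriction of $\iota(S)$ to $E-e$ lies in $\mathcal V(\tau)$. Thus $\iota(S)\in\Omega$, and $Y$ certifies that $C(\iota(S))=-C(S)$. So $\iota$ is an involution of $\Omega$. It reverses the sign at $e$ and preserves $\mathcal D$.

Next we show that, for $S\in\Omega$,
$$S\in\mathcal V(\sigma)\iff C(S)\in\sigma.$$
The forward implication holds by definition. Conversely, suppose $C(S)\in\sigma$. Orthogonality of $(C(S),+)$ and $Y$ forces $Y_e=S_e$. Then $Y|E\le S$, and (2) gives $S\in\mathcal V(\sigma)$.

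Consequently $\mathcal V(\sigma)$ contains exactly one member of each pair $\{S,\iota(S)\}$. So does $\mathcal V(\sigma_e)$, namely the member that is positive at $e$. Hence
$$|\mathcal V(\sigma)\cap\mathcal D|=|\mathcal V(\sigma_e)\cap\mathcal D|,$$
which proves the first assertion.

Finally, let $M$ be pure, and let $\mathcal S$ be inclusion-maximal among the separated subcollections of $\mathcal D$. Then $\mathcal S\subseteq\mathcal V(\sigma)$ for some lifting $\sigma$, and maximality gives $\mathcal S=\mathcal V(\sigma)\cap\mathcal D$. The size of this collection does not depend on $\sigma$. ∎

The proof also identifies the common size. Fix any linear order on $E$. The size is the number of $S\in\mathcal D$ such that every circuit $C\le S$ is positive at the first element of its support.
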